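\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),font=\itshape}

\newcommand{\es}{\varnothing}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hS}{\hat S}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ing}{Ing}
\DeclareMathOperator{\rank}{rank}

\title{On the recovery of the quantum entropy cone\\ from extreme rays of the subadditivity cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum entropy cone $Q_n$ is the closure of the set of von Neumann entropy vectors of $n$-party states. He, Hubeny and Rota obtained inner approximations of $Q_n$ by coarse-graining the quantum extreme rays of the subadditivity cone on $m\ge n$ parties, and asked whether these converge to $Q_n$ as $m$ grows. This was known for $n\le3$. We prove it for every $n$, with an error that decays exponentially in $m$. The proof lifts each connected integer vector, by a minimum-cut formula, to an extreme ray of the subadditivity cone that is quantum exactly when the original vector is. An exact version holds for stabilizer states. We also obtain extreme rays that are stabilizer but not hypergraph, extreme rays in the quantum cone that violate Ingleton's inequality, and extreme rays that obey strong subadditivity but are attained by no state.
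\end{abstract}

\tableofcontents

\section{Introduction}

The quantum entropy cone was introduced by Pippenger \cite{Pip}. It is a family of closed convex cones $Q_n$, $n\ge1$, whose valid inequalities are the linear inequalities for the von Neumann entropy. For $n\le3$ it is cut out by subadditivity and strong subadditivity, and for larger $n$ no description is known. A far simpler object is the subadditivity cone $A_n\supseteq Q_n$. It is polyhedral, and its faces record only which pairs of subsystems are independent. To decide which extreme rays of $A_n$ lie in $Q_n$ is the \textit{extremal quantum marginal independence problem} \cite{QMIP,HHR23}. Its physical background is sketched in Appendix \ref{physics}.

He, Hubeny and Rota \cite{HHR23} observed that by merging parties in the solutions of this problem for $m\ge n$ parties, one generates a polyhedral cone $\Delta_n^m\subseteq Q_n$. They showed that $\Delta_3^6=Q_3$ and that $\Delta_4^9$ contains the $4$-party stabilizer cone. They asked how the limit of $\Delta_n^m$ is related to $Q_n$, whether hypergraph models or stabilizer states account for all solutions, and whether some solution violates Ingleton's inequality. To our knowledge these questions have remained open. We answer them here. The main result is that $\Delta_n^m$ converges to $Q_n$ for every $n$, with error at most $n2^{n-b}$ when $m\ge4nb$ and $b\ge n$. So all linear inequalities for the von Neumann entropy are determined by the extremal marginal independence problem.

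The method has a parallel in the work of Avis and Hern\'andez-Cuenca \cite{AH} on the holographic entropy cone. They treat the edge weights of a graph as extra coordinates, so that a min-cut formula becomes a system of tight linear inequalities. The extreme rays of their cone are then projections of extreme rays of an explicit larger cone. We attach a weighted graph to an arbitrary entropy vector and make each edge a new party. The tight inequalities are then instances of subadditivity, and the explicit larger cone is $A_m$.

The sections are arranged as follows. Section \ref{defs} defines the cones and uses the star graphs of \cite{AH} to round points of $Q_n$ to integer points. In Section \ref{rays} we construct the lifting and prove that it produces extreme rays. In Section \ref{real} we realize the lift, asymptotically for quantum states and exactly for stabilizer states. These results are combined in Section \ref{conv} to prove convergence and to separate several classes of extreme rays. Open problems are stated where they arise.

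\section{Definitions and basic results}
\label{defs}

Let $[n]=\{1,\dots,n\}$ and $[n]_0=[n]\cup\{0\}$. As in \cite{AH}, we call the parties in $[n]$ \textit{terminals} and the purifier $0$ the \textit{sink}. An \textit{$S$-vector} $S\in\RR^{2^n-1}$ has an entry $S_I$ for each non-empty $I\subseteq[n]$. It is extended to all subsets of $[n]_0$ by $S_\es=0$ and $S_I=S_{[n]_0\setminus I}$. We write $T+i$ for $T\cup\{i\}$ and $\sd$ for symmetric difference. For a vector $w$ we write $w(Y)=\sum_{x\in Y}w_x$. Logarithms are to base $2$.

A pure state on a tensor product of finite-dimensional spaces indexed by $[n]_0$ \textit{realizes} the $S$-vector of von Neumann entropies of its marginals.

\begin{definition}
The \textit{quantum entropy cone} $Q_n$ is the closure of the set of realized $S$-vectors. The \textit{subadditivity cone} $A_n$ is defined by
\begin{equation}\label{SA}
S_I+S_J\ge S_{I\cup J},\qquad I,J\subseteq[n]_0,\quad I\cap J=\es.
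\end{equation}
The cone $\Sigma_n$ is defined by $S_I+S_J\ge S_{I\cup J}+S_{I\cap J}$ for all $I,J\subseteq[n]_0$.
\end{definition}

The set $Q_n$ is a convex cone \cite{Pip}, and $Q_n\subseteq\Sigma_n\subseteq A_n$ by strong subadditivity \cite{LR}. Taking $J=[n]_0\setminus I$ in \eqref{SA} gives $S_I\ge0$. For a terminal $i\notin T\subseteq[n]$, the pairs $(T,\{i\})$ and $([n]_0\setminus(T+i),\{i\})$ give
\begin{equation}\label{AL}
S_{T+i}\le S_T+S_i,\qquad S_T\le S_{T+i}+S_i.
\end{equation}

For a prime $p$, we call $S$ a \textit{$p$-stabilizer vector} if $(\log p)S$ is realized by a stabilizer state of $p$-dimensional qudits. Such vectors are integral. Their algebraic description is recalled in Section \ref{stab}.

\subsection{Coarse-graining and zero-lifting}

A surjection $\phi:[m]_0\to[n]_0$ sends an $S$-vector $R$ on $m$ terminals to its \textit{coarse-graining} $(\phi R)_I=R_{\phi^{-1}(I)}$. The \textit{zero-lift} of $S$ has one more terminal $x$ and entries $S'_{I+x}=S'_I=S_I$. Both operations preserve the three cones above, realizability, and the class of $p$-stabilizer vectors. Zero-lifting also preserves extreme rays of the subadditivity cone. Indeed, if $S'=R+R'$ in $A_{n+1}$, then $R_x=R'_x=0$, so $R$ and $R'$ are zero-lifts by \eqref{AL}.

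\begin{definition}[\cite{HHR23}]
For $m\ge n$, the cone $\Delta_n^m$ is generated by all coarse-grainings $\phi R$ to $n$ terminals, where $R\in Q_m$ spans an extreme ray of $A_m$.
\end{definition}

Each $\Delta_n^m$ is a rational polyhedral cone, and $\Delta_n^m\subseteq\Delta_n^{m+1}\subseteq Q_n$ by zero-lifting.

For distinct terminals $i,j$ and $T\subseteq[n]\setminus\{i,j\}$, the conditional mutual information is
\begin{equation}
q_{ij|T}S=S_{T+i}+S_{T+j}-S_T-S_{T+i+j}.
\end{equation}
Let $G(S)$ be the graph on the terminals $i$ with $S_i>0$ in which $i$ and $j$ are adjacent if $q_{ij|T}S\ne0$ for some $T$. We call $S\in\Sigma_n$ \textit{connected} if $G(S)$ is non-empty and connected.

\begin{lemma}\label{comp}
Let $S\in\Sigma_n$. For each component $K$ of $G(S)$ put $S^{(K)}_I=S_{I\cap K}$, $I\subseteq[n]$. Then $S=\sum_KS^{(K)}$ and each $S^{(K)}$ is connected. If $S$ lies in $Q_n$, or is a $p$-stabilizer vector, then the same is true of each $S^{(K)}$.
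\end{lemma}

\begin{proof}
By \eqref{AL}, a terminal with entropy zero has no effect on any entry of $S$. So for $i\in K$ and $j\notin K$ we always have $q_{ij|T}S=0$, and hence
\[
S_{T+i}-S_T=S_{(T\cap K)+i}-S_{T\cap K}.
\]
Adding these increments gives $S=\sum_KS^{(K)}$. The same identity shows that $G(S^{(K)})$ is the component $K$. Finally, $S^{(K)}$ is obtained by merging the terminals outside $K$ into the sink and then zero-lifting.
\end{proof}

\subsection{Star graphs and rounding}

To prove that the holographic cone is full-dimensional, \cite[Proposition 1]{AH} uses the min-cut vectors of $2^n-1$ star graphs. For $\es\ne J\subseteq[n]$ these are
\begin{equation}\label{star}
S^J_I=\begin{cases}|I\cap J|-1&\text{if $|J|\ge2$ and $I\supseteq J$},\\ |I\cap J|&\text{otherwise.}\end{cases}
\end{equation}
They lie in $Q_n$, as do all min-cut vectors of graphs \cite{RTN}. It is shown in \cite{AH} that their determinant is $\pm1$. What we need is that a cone containing a basis of integer vectors allows rounding.

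\begin{proposition}\label{round}
For every $S\in Q_n$ there is an integer vector $\tilde S\in Q_n$ of the form
\[
\tilde S=S+\sum_J\epsilon_JS^J,\qquad 0\le\epsilon_J<1.
\]
It satisfies $0\le\tilde S_I-S_I<|I|\,2^{n-1}$ for all non-empty $I\subseteq[n]$.
\end{proposition}

\begin{proof}
Write $S=\sum_Jc_JS^J$ with real coefficients and put $\tilde S=\sum_J\lceil c_J\rceil S^J$. This vector is integral, and it lies in $Q_n$ because $Q_n$ is a convex cone. The estimate follows from $\sum_J|I\cap J|=|I|\,2^{n-1}$.
\end{proof}

\section{Extreme rays}
\label{rays}

In this section $S$ is an integer vector in $\Sigma_n$, and no quantum states are involved. We construct a vector $\hS$ on more terminals that coarse-grains to $S$, and prove that it is extremal when $S$ is connected.

Splitting a party into leaves has several precedents. It appears in the fine-grainings of graph models in \cite{HCHR} and in the three hypergraph examples of \cite{HHR23}. For polymatroids it is the free expansion of Helgason \cite{Hel}, and Nguyen \cite{Ngu} showed that connected matroids span extreme rays of the polymatroid cone. Nguyen's result has all the submodular inequalities at its disposal, whereas we have only \eqref{SA}. We make up for this by the choice of weights.

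\subsection{A lifting to the subadditivity cone}

Let $b_i$ be the number of binary digits of $S_i$, so that $S_i\le2^{b_i}-1$. To each terminal $i$ we attach a set $L_i$ of weighted \textit{leaves}. If $S_i>0$, then for each \textit{level} $h=0,\dots,b_i-1$ the set $L_i$ has four leaves of weight $2^{h-1}$. If $S_i=0$, then $b_i=0$ and $L_i$ is a single leaf of weight zero. Let $w_x$ be the weight of leaf $x$. In both cases
\begin{equation}\label{W}
W_i:=w(L_i)=2(2^{b_i}-1)\ge S_i.
\end{equation}
Put $L_T=\bigcup_{i\in T}L_i$, $L=L_{[n]}$ and $m=|L|=\sum_i\max(1,4b_i)$.

\begin{definition}
The \textit{lift} of $S$ is the $S$-vector on the terminal set $L$ given by
\begin{equation}\label{lift}
\hS_X=\min_{T\subseteq[n]}\big(S_T+w(X\sd L_T)\big),\qquad X\subseteq L.
\end{equation}
A set $T$ attaining the minimum is a \textit{min-cut} for $X$.
\end{definition}

Thus the old terminals become bulk vertices, each joined to its leaves, and a cut pays $S_T$ in addition to the weight of its edges.

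\begin{lemma}\label{basic}~
\begin{enumerate}
\item $\hS\in\Sigma_m$.
\item For $i\notin T\subseteq[n]$ and $Y\subseteq L_i$,
\[
\hS_{L_T\cup Y}=\min\{S_T+w(Y),\;S_{T+i}+w(L_i\setminus Y)\}.
\]
\item $\hS_{L_T}=S_T$ for all $T\subseteq[n]$, and $\hS_x=w_x$ for all $x\in L$. In particular, $S$ is a coarse-graining of $\hS$.
\end{enumerate}
\end{lemma}

\begin{proof}~
\begin{enumerate}
\item Consider the pairs $X\subseteq L\cup\{0\}$, $T\subseteq[n]_0$ such that $0$ is in both sets or in neither. On these pairs define
\[
F(X,T)=S_T+w\big((X\setminus\{0\})\sd L_{T\setminus\{0\}}\big).
\]
The second term is the cut function of a graph. So $F$ is submodular, and it is unchanged when both sets are complemented. Hence $\hS_X=\min_TF(X,T)$ also when $0\in X$. Submodularity of $F$, applied to minimizers for $X$ and $X'$, gives $\hS_X+\hS_{X'}\ge\hS_{X\cup X'}+\hS_{X\cap X'}$. Clearly $\hS_\es=0$.

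\item Suppose a set $T'$ in \eqref{lift} disagrees with $T$ at a terminal $j\ne i$. Correcting it there lowers the edge term by $W_j$. By \eqref{AL} and \eqref{W}, it raises $S_{T'}$ by at most $S_j\le W_j$. So one of $T$ and $T+i$ is a min-cut.

\item Take $Y=\es$ and $Y=L_i$ in (b) and use $|S_{T+i}-S_T|\le W_i$. For the second claim take $T=\es$ and $Y=\{x\}$, and use $w_x\le W_i/2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Extremality of the lift}

In the lifted cone of \cite[Section 3.1]{AH}, every min-cut gives a tight inequality between an entropy and a sum of edge weights. The next lemma says that these equations hold on the whole smallest face of $A_m$ containing $\hS$, with the leaf entropies in the role of the weights. A related statement for tree graphs is in \cite{HCHR}.

\begin{lemma}\label{tight}
Suppose that $R\in A_m$ and $\hS-R\in A_m$. If $T$ is a min-cut for $X$, then
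\begin{equation}\label{eq:tight}
R_X=R_{L_T}+\sum_{x\in X\sd L_T}R_x.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|X\sd L_T|$, the case $X=L_T$ being trivial. Take $x\in X\sd L_T$ and let $X'=X\sd\{x\}$. By \eqref{AL}, Lemma \ref{basic}(c) and \eqref{lift},
\[
\hS_X\le\hS_{X'}+\hS_x\le S_T+w(X'\sd L_T)+w_x=\hS_X.
\]
So both inequalities are equations. The second shows that $T$ is a min-cut for $X'$. The first is one of the inequalities defining $A_m$, so it is also tight for the summand $R$ of $\hS$. Thus $R_X=R_{X'}+R_x$, and the induction hypothesis applies to $X'$.
\end{proof}

A set $X$ with two min-cuts therefore imposes a linear equation on $R$. The weights were chosen so that there are enough such ties.

\begin{theorem}\label{extreme}
If $S\in\Sigma_n$ is a connected integer vector, then $\hS$ spans an extreme ray of $A_m$.
\end{theorem}

\begin{proof}
Since $S\ne0$, we have $\hS\ne0$. Let $R\in A_m$ with $\hS-R\in A_m$, and put $r_T=R_{L_T}$ and $u_x=R_x$. By Lemma \ref{tight}, it suffices to find a number $c$ with $r=cS$ and $u=cw$.

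For $i\notin T$, call $Y\subseteq L_i$ a \textit{tie} for $(T,i)$ if
\begin{equation}\label{tie}
2w(Y)=W_i+S_{T+i}-S_T.
\end{equation}
By Lemma \ref{basic}(b), both $T$ and $T+i$ are then min-cuts for $L_T\cup Y$. Comparing the two instances of \eqref{eq:tight} gives
\begin{equation}\label{tieeq}
r_{T+i}-r_T=u(Y)-u(L_i\setminus Y).
\end{equation}

We first check that ties exist. If $S_i=0$, then $Y=\es$ is a tie. Otherwise let $\delta=S_{T+i}-S_T$. This is an integer with $|\delta|\le S_i<2^{b_i}$, so $|\delta|=\sum_{h<b_i}e_h2^h$ with $e_h\in\{0,1\}$. Let $Y$ contain $2+\operatorname{sign}(\delta)e_h$ leaves of level $h$, for each $h$. Then $2w(Y)=2(2^{b_i}-1)+\delta$, which is \eqref{tie}.

Next we determine $u$ on $L_i$ when $S_i>0$. Take $T=\es$, so that $\delta=S_i$. By \eqref{tieeq}, $u(Y)$ has the same value for all ties $Y$ for $(\es,i)$. The ties just constructed contain two or three of the four leaves at each level, and these may be chosen freely. Exchanging a leaf in $Y$ for a leaf of the same level outside $Y$ gives another tie. So $u$ is constant on each level. For $h+1<b_i$, exchanging two leaves of level $h$ in $Y$ for one leaf of level $h+1$ outside $Y$ also gives a tie. So $u$ doubles from each level to the next. Hence $u=c_iw$ on $L_i$ for some $c_i$.

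Substituting this and \eqref{tie} into \eqref{tieeq}, we obtain
\begin{equation}\label{incr}
r_{T+i}-r_T=c_i\,(S_{T+i}-S_T)\qquad\text{for all }T\subseteq[n]\setminus\{i\}.
\end{equation}
If $S_i=0$, then the leaf $x$ of $i$ has $0\le u_x\le\hS_x=0$. In that case $u=c_iw$ on $L_i$ and \eqref{incr} both hold for any choice of $c_i$.

Finally, we evaluate $q_{ij|T}r$ using \eqref{incr} for $i$, and again using \eqref{incr} for $j$. This gives
\[
c_i\,q_{ij|T}S=q_{ij|T}r=c_j\,q_{ij|T}S.
\]
So $c_i=c_j$ whenever $i$ and $j$ are adjacent in $G(S)$. As $S$ is connected, we may take all $c_i$ equal to one number $c$. Then $u=cw$, and $r=cS$ follows from \eqref{incr} and $r_\es=0$.
\end{proof}

Appendix \ref{examples} works out the smallest case and shows why connectivity is needed.

\section{Realizing the lift}
\label{real}

We build the lift one terminal at a time. Let $S$ be an $S$-vector and $i$ a terminal. Let $L_i$ now be any non-empty finite set with nonnegative weights $w$ of total $W\ge S_i$. \textit{Splitting} $i$ gives the vector $S'$ on the terminals $([n]\setminus\{i\})\cup L_i$ with
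\begin{equation}\label{split}
S'_{B\cup Y}=\min\{S_B+w(Y),\;S_{B+i}+W-w(Y)\},\qquad B\subseteq[n]\setminus\{i\},\quad Y\subseteq L_i.
\end{equation}
Since $S'_j\le S_j$ for the other terminals $j$, these can still be split afterwards. Splitting $1,\dots,n$ in turn, with the leaves of Section \ref{rays}, gives exactly \eqref{lift}.

\subsection{Quantum states}

The next result is a quantum counterpart of a theorem of Mat\'u\v{s} \cite{Mat} on limits of Shannon entropy vectors. Its proof is the standard decoupling argument \cite{HOW,ADHW}, which also underlies the min-cut formula for random tensor networks \cite{RTN}. We give the details because all entries of \eqref{split} must be approximated by a single state.

\begin{proposition}\label{qsplit}
If $S\in Q_n$, then the vector $S'$ in \eqref{split} lies in $Q_{n-1+|L_i|}$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and a pure state $\psi$ whose entropies are within $\eta$ of the entries of $S$. Let $\Psi=\psi^{\otimes k}$, where $k\to\infty$. We write $H$ for von Neumann entropy and use subscripts for marginals. For $I\subseteq[n]_0$, let $\Pi_I$ be the projector onto the $\eta$-typical subspace of $\Psi_I$. By the typical subspace theorem \cite{NC},
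\begin{equation}\label{typ}
\|\Pi_I\Psi-\Psi\|\to0,\qquad\rank\Pi_I\le2^{k(S_I+2\eta)},\qquad\Pi_I\Psi_I\Pi_I\le2^{-k(S_I-2\eta)}\Pi_I.
\end{equation}
All spaces below have dimension $2^{O(k)}$. So by Fannes' inequality \cite{NC}, two states at distance $o(1)$ have marginal entropies that differ by $o(k)$.

Let $\Phi$ be the normalization of $\Pi_i\Psi$. Give each leaf $x$ a space of $\lceil k(w_x+2\eta)\rceil$ qubits. Since $W\ge S_i$, the range of $\Pi_i$ embeds isometrically in the tensor product of these spaces. Fix such an embedding, follow it by a unitary $U$ on the product, and call the resulting state $\Phi^U$. We show that for some $U$ its entropies are close to $kS'$.

Fix $B$ and $Y$ as in \eqref{split}, and let $C=[n]_0\setminus(B+i)$, so that $S_C=S_{B+i}$. Let $D_1$ and $D_2$ be the dimensions of the spaces of $Y$ and $L_i\setminus Y$. For every $U$, subadditivity and purity give
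\begin{equation}\label{upper}
\begin{aligned}
H(\Phi^U_{B\cup Y})&\le\min\{H(\Phi_B)+\log D_1,\;H(\Phi_C)+\log D_2\}\\
&\le k\big(S'_{B\cup Y}+(2|L_i|+1)\eta\big)+o(k).
\end{aligned}
\end{equation}

For the lower bound, let $\Theta$ be the normalization of $\Pi_i\Pi_B\Pi_C\Psi$, and define $\Theta^U$ in the same way as $\Phi^U$. The three projectors act on disjoint sets of parties. Hence $\|\Theta^U-\Phi^U\|=\|\Theta-\Phi\|\to0$. Also, for large $k$, we have $\Theta_B\le2\Pi_B\Psi_B\Pi_B$ and $\Theta_C\le2\Pi_C\Psi_C\Pi_C$. By \eqref{typ},
\begin{equation}\label{pur}
\Tr\Theta_B^2\le2\cdot2^{-k(S_B-2\eta)},\qquad\Tr\Theta_{B+i}^2=\Tr\Theta_C^2\le2\cdot2^{-k(S_{B+i}-2\eta)}.
\end{equation}

Now choose $U$ from the Haar measure. On two copies of the leaves, the average of the conjugates of the swap of $Y$ by $U\otimes U$ is a combination of the identity and the full swap. Taking traces against these two operators fixes the coefficients, and gives
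\[
\mathbb E\,\Tr(\Theta^U_{B\cup Y})^2=\frac{D_1(D_2^2-1)}{D_1^2D_2^2-1}\Tr\Theta_B^2+\frac{D_2(D_1^2-1)}{D_1^2D_2^2-1}\Tr\Theta_{B+i}^2.
\]
The coefficients are at most $1/D_1\le2^{-kw(Y)}$ and $1/D_2\le2^{-k(W-w(Y))}$, respectively. By \eqref{pur}, the expectation is at most $4\cdot2^{-k(S'_{B\cup Y}-2\eta)}$.

Let $M$ be the number of pairs $(B,Y)$, which does not depend on $k$. Each pair has its own auxiliary state $\Theta$. By Markov's inequality and a union bound, there is one $U$ for which all $M$ purities are at most $2M$ times their expectations. Fix this $U$. Since $H(\rho)\ge-\log\Tr\rho^2$, Fannes' inequality gives
\begin{equation}\label{lower}
H(\Phi^U_{B\cup Y})\ge H(\Theta^U_{B\cup Y})-o(k)\ge k(S'_{B\cup Y}-2\eta)-o(k)
\end{equation}
for all pairs.

The entropy vector of $\Phi^U$ divided by $k$ lies in the quantum entropy cone. By \eqref{upper} and \eqref{lower}, it is within $(2|L_i|+2)\eta$ of $S'$ for large $k$. The cone is closed and $\eta$ was arbitrary, so it contains $S'$.
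\end{proof}

\begin{theorem}\label{quantum}
An integer vector $S\in\Sigma_n$ lies in $Q_n$ if and only if its lift $\hS$ lies in $Q_m$.
\end{theorem}

\begin{proof}
If $S\in Q_n$, apply Proposition \ref{qsplit} to each terminal in turn. Conversely, $S$ is a coarse-graining of $\hS$ by Lemma \ref{basic}(c).
\end{proof}

\subsection{Stabilizer states}
\label{stab}

We use the standard phase-space description of stabilizer states \cite{GW}. The $p$-stabilizer vectors are precisely the vectors
\begin{equation}\label{lag}
S_I=\tfrac12\dim V_I-\dim(\Lambda\cap V_I),\qquad V_I=\bigoplus_{i\in I}V_i,
\end{equation}
where $V_0,\dots,V_n$ are symplectic spaces over $\FF_p$ and $\Lambda$ is a Lagrangian subspace of their orthogonal sum. Formula \eqref{lag} also makes sense over $\FF_q$ with $q=p^k$. Composing the form with the trace to $\FF_p$ shows that $kS$ is then a $p$-stabilizer vector.

For these vectors the lift can be realized with no error. The argument is a finite-field version of the previous one, in the spirit of random stabilizer tensor networks \cite{RTN,NW}.

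\begin{theorem}\label{stabthm}
If $S$ is a $p$-stabilizer vector, then so is some positive multiple of $\hS$.
\end{theorem}

\begin{proof}
Taking two copies of the state, we double $S$ and all weights, so that the weights are integers. We extend scalars to $\FF_q$, where $q=p^k>2^{m+1}$. This leaves \eqref{lag} unchanged. It now suffices to show that if $S$ has the form \eqref{lag} over $\FF_q$, then so does the vector $S'$ obtained in one splitting step.

First we arrange that $\dim V_i=2W$. The subspace $Z=\Lambda\cap V_i$ is isotropic, and $\Lambda$ is orthogonal to it. Replace $V_i$ by $(V_i\cap Z^\perp)/Z$ and $\Lambda$ by $\Lambda/Z$. This does not change $\dim(\Lambda\cap V_I)$ for $i\notin I$. So by the symmetry $S_I=S_{[n]_0\setminus I}$, it does not change $S$. Now $\dim V_i=2S_i$. Add $W-S_i$ symplectic planes to $V_i$, and a line in each of them to $\Lambda$. Again $S$ is unchanged. If $W=0$ we are done.

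Otherwise write $V_i$ as an orthogonal sum of symplectic spaces $V_x$ of dimension $2w_x$, for $x\in L_i$. Choose $g$ uniformly from the symplectic group of $V_i$, and give leaf $x$ the space $gV_x$. Fix $B$ and $Y$, and put
\[
\alpha=\dim(\Lambda\cap V_B),\qquad\beta=\dim(\Lambda\cap V_{B+i}),\qquad\gamma=\max\{\alpha,\;\beta-2W+2w(Y)\}.
\]
The space $\Lambda_g=\Lambda\cap(V_B\oplus gV_Y)$ contains $\Lambda\cap V_B$ and has codimension at most $2W-2w(Y)$ in $\Lambda\cap V_{B+i}$. Hence $\dim\Lambda_g\ge\gamma$.

The symplectic group is transitive on nonzero vectors. So a vector of $\Lambda\cap V_{B+i}$ with a nonzero component in $V_i$ lies in $\Lambda_g$ with probability
\[
\frac{q^{2w(Y)}-1}{q^{2W}-1}\le q^{2w(Y)-2W}.
\]
The expected cardinality of $\Lambda_g$ is therefore at most $q^\alpha+q^{\beta-2W+2w(Y)}\le2q^\gamma$. By Markov's inequality, $\dim\Lambda_g>\gamma$ with probability at most $2/q$. There are at most $2^m$ pairs $(B,Y)$, so some $g$ has $\dim\Lambda_g=\gamma$ for all of them. For this $g$, the entry \eqref{lag} at $B\cup Y$ is
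\[
\tfrac12\dim V_B+w(Y)-\gamma=\min\{S_B+w(Y),\;S_{B+i}+W-w(Y)\},
\]
as required.
\end{proof}

\section{Recovering \texorpdfstring{$Q_n$}{Qn} from marginal independence}
\label{conv}

\subsection{Convergence of the inner approximations}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n$ and $b$ be positive integers and let $m\ge4nb$.
\begin{enumerate}
\item Every integer vector $S\in Q_n$ with $S_i<2^b$ for all $i\in[n]$ lies in $\Delta_n^m$. If $S$ is connected, it is the coarse-graining of a single vector of $Q_m$ that spans an extreme ray of $A_m$.
\item Suppose $b\ge n$. For every $S\in Q_n$ with $S_i\le1$ for all $i\in[n]$, there is an $S^*\in\Delta_n^m$ with
\[
\max_I|S^*_I-S_I|\le n\,2^{n-b}.
\]
\item $Q_n$ is the closure of $\bigcup_{\ell\ge n}\Delta_n^\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}~
\begin{enumerate}
\item Suppose $S$ is connected. Its lift has at most $4nb$ terminals. It is extremal by Theorem \ref{extreme}, lies in the quantum entropy cone by Theorem \ref{quantum}, and coarse-grains to $S$. Zero-lifting brings the number of terminals to $m$. For general $S$, apply this to each summand in Lemma \ref{comp}.

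\item Apply Proposition \ref{round} to $2^{b-1}S$. The resulting integer vector has $\tilde S_i<2^{b-1}+2^{n-1}\le2^b$, so it lies in $\Delta_n^m$ by (a). Take $S^*=\tilde S/2^{b-1}$.

\item Rescale any $S\in Q_n$ so that (b) applies, and let $b\to\infty$.\qedhere
\end{enumerate}
\end{proof}

In particular, a linear inequality holds for the von Neumann entropy if and only if it holds on every $\Delta_n^m$. It was also asked in \cite{HHR23} whether the sequence $\Delta_n^m$ eventually stops growing. One possibility raised there is that it stops at a cone smaller than $Q_n$. This cannot happen.

\begin{corollary}\label{stop}
The sequence $\Delta_n^m$ is eventually constant if and only if $Q_n$ is a rational polyhedral cone. In that case its final value is $Q_n$.
\end{corollary}

\begin{proof}
If the sequence is eventually constant, its union is a rational polyhedral cone. The union is then closed, so it equals $Q_n$ by Theorem \ref{main}(c). Conversely, if $Q_n$ is generated by finitely many integer vectors, they all lie in one $\Delta_n^m$ by Theorem \ref{main}(a).
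\end{proof}

The construction also turns membership in $Q_n$ into a question about independence alone. For a connected integer vector $S\in\Sigma_n$, let $P(S)$ be the set of pairs $(I,J)$ for which $\hS$ makes \eqref{SA} tight. This finite list is computable from $S$.

\begin{corollary}\label{pattern}
A connected integer vector $S\in\Sigma_n$ lies in $Q_n$ if and only if for every $\epsilon>0$ some state on $m=|L|$ terminals realizes a vector $R\ne0$ with
\[
R_I+R_J-R_{I\cup J}\le\epsilon\max_{x\in L}R_x\qquad\text{for all }(I,J)\in P(S).
\]
\end{corollary}

\begin{proof}
If $S\in Q_n$, then $\hS\in Q_m$, and we take realized vectors close to $\hS$. Conversely, normalize the given vectors so that $\max_xR_x=1$. They are bounded by subadditivity, so as $\epsilon\to0$ they have a limit point. It is a nonzero point of $Q_m$ on the smallest face of $A_m$ containing $\hS$. By Theorem \ref{extreme} it is a positive multiple of $\hS$, so $S\in Q_n$ by Theorem \ref{quantum}.
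\end{proof}

For $n=4$, it is shown in \cite{HHR23} that the stabilizer cone is generated by coarse-grainings of stabilizer extreme rays of subadditivity cones. Part (a) below extends this to all $n$, with no limits taken.

\begin{corollary}\label{other}
Let $S\in\Sigma_n$ be an integer vector with $S_i<2^b$ for all $i\in[n]$, where $b\ge1$, and let $m\ge4nb$. Then $S$ is a sum of coarse-grainings of vectors in $\Sigma_m$ that span extreme rays of $A_m$. Moreover:
\begin{enumerate}
\item If $S$ is a $p$-stabilizer vector, these rays can be chosen to be spanned by $p$-stabilizer vectors.
\item $Q_n=\Sigma_n$ holds for all $n$ if and only if, for all $m$, every extreme ray of $A_m$ contained in $\Sigma_m$ is contained in $Q_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lift the summands in Lemma \ref{comp}, apply Lemma \ref{basic} and Theorem \ref{extreme}, and zero-lift to $m$ terminals. For (a), use Theorem \ref{stabthm}. In (b) one direction is trivial, and the other follows because $\Sigma_n$ is generated by integer vectors.
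\end{proof}

\begin{problem}
Each binary digit of precision costs $4n$ terminals in Theorem \ref{main}(b). For fixed $n$, does the error decay doubly exponentially in $m$?
\end{problem}

\subsection{Separating classes of extreme rays}

In \cite{HHR24} the extreme rays of $A_m$ are sorted into nested classes. Among these are the rays realized by hypergraph models, by stabilizer states and by arbitrary states, and the rays that obey strong subadditivity. Whether these four classes differ is left open there. We use the following three known results.

\begin{enumerate}[label=(\roman*)]
\item There is a linear inequality on five terminals that holds for the min-cut vectors of all hypergraphs and is violated by a stabilizer state on six qubits, one for each party \cite{Gap}.
\item All stabilizer states obey Ingleton's inequality \cite{LMRW,GW}, namely
\[
\Ing(S):=q_{12|3}S+q_{12|4}S+q_{34|\es}S-q_{12|\es}S\ge0.
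\]
\item If a realized vector has $q_{13|2}S=q_{23|1}S=q_{12|4}S=0$, then $q_{34|\es}S\ge S_3+S_{12}-S_{123}$ \cite{LW}.
\end{enumerate}

\begin{theorem}\label{sep}~
\begin{enumerate}
\item For $m\ge20$, some extreme ray of $A_m$ is realized by a stabilizer state but by no hypergraph model.
\item For $m\ge96$, some extreme ray of $A_m$ lies in $Q_m$ and has a coarse-graining that violates Ingleton's inequality. So it cannot be approximated by stabilizer states.
\item For $m\ge32$, some extreme ray of $A_m$ lies in $\Sigma_m$ but contains no nonzero realized vector.
\end{enumerate}
\end{theorem}

\begin{proof}~
\begin{enumerate}
\item Apply Corollary \ref{other}(a) to the state in (i), with $n=5$ and $b=1$. One of the resulting coarse-grainings violates the inequality in (i). A coarse-graining of a hypergraph vector is again a hypergraph vector, so the corresponding ray has no hypergraph model.

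\item We start from a standard violation of Ingleton's inequality. Let $X_3$ and $X_4$ be independent uniform bits, and let $X_1=\max(X_3,X_4)$ and $X_2=\min(X_3,X_4)$. Their Shannon entropy vector $S$ is realized by a diagonal density matrix, and $S_i\le1$. Given $X_3$ or $X_4$, one of $X_1$ and $X_2$ is constant. Hence
\[
\Ing(S)=-q_{12|\es}S=-\tfrac52+\tfrac32\log3<-0.122.
\]
By \eqref{star}, $\Ing(S^J)$ equals $1$ for $J=12,\,34,\,123,\,124$, and equals $0$ for all other $J$. So Proposition \ref{round}, applied to $33S$, gives an integer vector $\tilde S\in Q_4$ with
\[
\Ing(\tilde S)<-33\cdot0.122+4<0,\qquad\tilde S_i<33+8<2^6.
\]
By Theorem \ref{main}(a) with $b=6$, we have $\tilde S\in\Delta_4^m$. So some generator of $\Delta_4^m$ violates Ingleton's inequality. The last claim follows from (ii).

\item Let $S$ be the V\'amos polymatroid on four terminals. It has $S_i=2$ for all $i$, $S_{34}=4$, $S_{ij}=3$ for the other five pairs, and $S_I=4$ for $|I|\ge3$. It is monotone and submodular on $[4]$, so it lies in $\Sigma_4$. It is connected because $q_{1j|\es}S=1$ for $j=2,3,4$. Its lift has $32$ terminals, lies in $\Sigma_{32}$, and is extremal by Theorem \ref{extreme}. If a positive multiple of this lift, or of one of its zero-lifts, were realized, then so would be a positive multiple of $S$. But $S$ satisfies the three equations in (iii), while $q_{34|\es}S=0$ and $S_3+S_{12}-S_{123}=1$.\qedhere
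\end{enumerate}
\end{proof}

Part (b) concerns the closed cone $Q_m$, as does the question posed in \cite{HHR23}. We do not show that this ray is realized exactly. Part (c) concerns exact realization, as in \cite{HHR24}, and we do not show that its ray lies outside $Q_m$.

\begin{problem}
Is there an extreme ray of some $A_m$ that is realized exactly by a quantum state, but by no stabilizer state?
\end{problem}

\begin{problem}
The bounds $20$, $96$ and $32$ have not been optimized. What are the smallest values of $m$ in Theorem \ref{sep}?
\end{problem}

\section{Conclusion}

The extremal marginal independence problem asks only which of finitely many explicit rays lie in the quantum entropy cone. We have shown that its solutions for all numbers of parties determine every $Q_n$, and that $O(n(n+\log(1/\epsilon)))$ parties suffice for accuracy $\epsilon$. This also shows how hard the problem is. By Lemma \ref{comp} and Theorems \ref{extreme} and \ref{quantum}, any method for solving it would decide whether a given integer vector lies in $Q_n$. By Theorem \ref{sep}, neither hypergraph models nor stabilizer states can provide such a method. The main question we leave open is how much of this survives when only exact realizations are allowed.

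\appendix

\section{Origins of marginal independence in physics}
\label{physics}

A state makes \eqref{SA} tight exactly when its marginal on $I\cup J$ is the product of its marginals on $I$ and $J$. A face of $A_n$ is therefore a list of the pairs of subsystems that are uncorrelated. An extreme ray is a list to which nothing can be added without forcing all entropies to vanish. The question of which lists occur in quantum mechanics was posed in \cite{QMIP}.

Its motivation came from holography, where entropies are min-cuts in weighted graphs \cite{Bao}, and independence corresponds to a disconnected entanglement wedge. It was conjectured in \cite{HCHR} that the holographic entropy cone can be rebuilt from holographic extreme rays of subadditivity cones. The strongest version, which requires tree graphs, was recently refuted in \cite{JC}. The programme of \cite{HHR23}, which is our subject, removes the restriction to holographic states. A general state has no graph model, and so in \eqref{lift} the state is kept whole and the graph is built around it.

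\section{Two small examples}
\label{examples}

\paragraph{The smallest lift.} Let $n=1$ and $S_1=1$, the vector of a Bell pair shared with the sink. There are four leaves of weight $1/2$, and $2\hS_X=\min\{|X|,\,6-|X|\}$. So $2\hS$ takes the values $1,2,3,2$ on sets of size $1,2,3,4$. This is the star-graph ray $S_{(4,2,1)}$ listed in \cite{AH}. The ties are the four sets of size $3$. The equations \eqref{tieeq} for these sets force the four leaf entropies to be equal.

\paragraph{Connectivity.} Let $n=2$ and $S=(S_1,S_2,S_{12})=(1,1,2)$, so that each terminal shares a Bell pair with the sink. Then $G(S)$ has two components. The lift is the sum of two copies of the previous example on disjoint sets of leaves, and so it is not extremal. In the proof of Theorem \ref{extreme}, this is the freedom to choose $c_1$ and $c_2$ independently.

\end{document}
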